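# Persistent Hawking Radiation and Local Quantum Sensing in a Quenched Chiral Spin Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the free-fermion chiral spin chain emits thermal Hawking radiation (HR) for an unlimited time after a horizon forms. Jaiswal and Shankaranarayanan obtained the Hawking spectrum of this chain for one coupling profile, in a continuum limit that fails after a time logarithmic in the cutoff. We work directly on the lattice, with general smooth couplings that vary over $1/\varepsilon$ sites. The outgoing correlations approach those of the Unruh state with an error at most $C(e^{-\pi T_Ht}+\varepsilon^{1/4})$, for all $t\ge0$, where $T_H$ is the Hawking temperature. The result covers the sech profile of the earlier work, and it extends to general collapse histories. Two consequences follow. First, Gaussian wave packets see a thermal state, and the emission is sub-Poissonian, with Fano factor $1/(2\ln2)$. Second, a qubit attached to a single spin reaches a population that we compute in closed form. This population determines $T_H$ even when the qubit linewidth exceeds $T_H$.

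---

*<u>Introduction:</u>* Hawking's derivation of black hole (BH) radiation [2] traces each outgoing quantum back to an exponentially short wavelength [3]. Proofs of the effect in continuum field theory [4,5] use these wavelengths freely. A quantum simulator has a smallest wavelength, and the relevant modes reach it after a logarithmic time. Whether the simulator continues to radiate is therefore a question about its microscopic dynamics.

There is good evidence that HR can survive a cutoff. It comes from numerical and WKB studies of dispersive fields [6–8], falling lattices [9], and quenches in hard-core Bose gases [10]. The closest lattice work is by Maertens, Bultinck and Van Acoleyen [11]. They found a Fermi–Dirac spectrum numerically in free-fermion chains and identified additional Fermi points as its source. More recently, Kinoshita et al. [12] simulated BH formation in a finite Ising chain. They found Hawking's energy density within a time window that grows only logarithmically with the system size.

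The chiral spin chain was introduced as a horizon model by Horner, Hallam and Pachos [13] and has been implemented on a quantum processor [14]. Jaiswal and Shankaranarayanan [1] modeled collapse in this chain as a sudden quench and derived a thermal spectrum from the continuum Dirac equation. They also argued for Poissonian emission and proposed a globally coupled qubit as a thermometer. Lattice effects and local probes were left open. We know of no earlier proof, for this or another lattice model, that the state after the quench remains thermal with an error controlled for all times.

We give such a proof (Theorem 1) and then use it to determine what wave packets and particle counters record. Finally, we solve the problem of a locally attached qubit (Theorem 2). The proof uses three established ideas: backward propagation of detector modes [2,4], momentum-space WKB at the horizon [7,8], and semiclassical analysis of a hyperbolic fixed point [15]. The new ingredients are the estimates that connect these steps to the lattice ground state uniformly in time.

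*<u>Model setup:</u>* We place the spins at $x_j=\varepsilon j$ and take $H(t)=H_{XX}+\Theta(t)H_\chi$, with

$$
\begin{aligned}
H_{XX}&=-\sum_j\frac{u(x_j+\varepsilon/2)}{2}\left(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1}\right),\\
H_\chi&=\sum_j\frac{v(x_{j+1})}{4}\,\sigma^z_{j+1}\left(\sigma^x_j\sigma^y_{j+2}-\sigma^y_j\sigma^x_{j+2}\right).
\end{aligned}\tag{1}
$$

Up to the orientation of the chain, $H_\chi$ is the part of the three-spin chirality retained by the mean-field treatment of Refs. [1,13]. We treat Eq. (1) exactly. The initial state is the ground state of $H_{XX}$.

The profiles $u$ and $v$ are smooth and positive, and $u'$ and $v'$ are Schwartz functions. We make two assumptions.

**Horizon.** We have $u<v$ for $x<0$, with $u(-\infty)<v(-\infty)$, and $u>v$ for $0<x<x_R\le\infty$. The crossing is simple: $\kappa\equiv2(u-v)'(0)>0$.

**Deep interior.** Either $u(-\infty)>0$, or $u$ decays exponentially, in the sense that $(\ln u)''$ is Schwartz and $(\ln u)'(-\infty)>0$.

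Beyond $x_R$ the system is arbitrary, provided it remains a number-conserving free-fermion system. It may end, contain further horizons, or carry a probe.

*<u>Diagonalization and Dynamics:</u>* We apply the Jordan–Wigner transformation $c_j=(\prod_{l<j}\sigma^z_l)\sigma_j^+$, followed by $c_j\to i^jc_j$. For $t>0$ this gives $H=\sum h_{jl}c_j^\dagger c_l$, where

$$
(h\psi)_j=-i\left[u(x_j+\tfrac\varepsilon2)\psi_{j+1}-u(x_j-\tfrac\varepsilon2)\psi_{j-1}\right]+\tfrac i2\left[v(x_{j+1})\psi_{j+2}-v(x_{j-1})\psi_{j-2}\right].\tag{2}
$$

The pre-quench operator $h_0$ is Eq. (2) with $v=0$. The initial state is Gaussian, and its one-body density matrix $P$ projects onto the negative spectrum of $h_0$. Zero modes, if present, may be filled or empty.

The local dispersion relation is

$$
E(x,k)=2\sin k\,\left[u(x)-v(x)\cos k\right].\tag{3}
$$

This is the dispersion of Ref. [1], with the momentum shifted by $\pi/2$. Inside the horizon it has two additional zeros,

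$$
k=\pm k(x),\qquad k(x)=\arccos\frac{u(x)}{v(x)} .
$$

Both have group velocity $2v\sin^2k>0$, directed toward the horizon. The $XX$ ground state fills the modes with $\sin k<0$, so one of these channels is full and the other is empty. As in Ref. [11], this imbalance supplies the radiation.

*<u>Analogue BH Geometry:</u>* We use the slow time $s=\varepsilon t$. The modes near $k=0$ and $k=\pi$ follow the null rays of the metric $ds^2-(dx+2v\,ds)^2/4u^2$. The outgoing branch, near $k=0$, has velocity $w=2(u-v)$, so $\kappa=w'(0)$ is the surface gravity. The Kruskal and tortoise coordinates are

$$
U(x)=x\exp\int_0^x\left(\frac{\kappa}{w(y)}-\frac1y\right)dy,\qquad r=\frac{\ln|U|}{\kappa}.\tag{4}
$$

The function $U$ is smooth and increasing on $(-\infty,x_R)$, with $wU'=\kappa U$ and $U'(0)=1$.

An envelope $f\in L^2(-\infty,x_R)$ defines an outgoing lattice mode through

$$
c(f)=\sum_j\overline{f_j^\varepsilon}\,c_j,\qquad f_j^\varepsilon=\varepsilon^{-1/2}\int_{|x-x_j|<\varepsilon/2}f\,dx .
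$$

Its Kruskal wave function $G$ is defined by $f=\sqrt{U'}\,G(U)$. We write $\hat G(\xi)=(2\pi)^{-1/2}\int G\,e^{-i\xi U}dU$. The quantity of interest is

$$
\mathcal C_s(f_1,f_2)=\langle c^\dagger(f_1)c(f_2)\rangle_{t=s/\varepsilon}=\left\langle e^{ish/\varepsilon}f_2^\varepsilon,\;P\,e^{ish/\varepsilon}f_1^\varepsilon\right\rangle .\tag{5}
$$

It determines all higher correlations by Wick's theorem.

*<u>Analogue HR on the lattice:</u>* Our main result is the following.

**Theorem 1.** *Let $f_1,f_2$ be smooth and compactly supported in $(-\infty,x_R)$. There is a constant $C$ such that, for all small $\varepsilon$ and all $s\ge0$,*

$$
\boxed{\;\left|\,\mathcal C_s(f_1,f_2)-\int_{-\infty}^0\overline{\hat G_2(\xi)}\,\hat G_1(\xi)\,d\xi\,\right|\le C\left(e^{-\kappa s/2}+\varepsilon^{1/4}\right).\;}\tag{6}
$$

*If Eq. (1) holds on the whole line, the sudden quench may be replaced by any collapse history $u(s,x),v(s,x)$ on a fixed interval $-s_0\le s\le0$ with the following properties:*

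- *The couplings are bounded and piecewise continuous in $s$, and their $x$-derivatives remain in a bounded set of Schwartz functions.*
- *The state at $s=-s_0$ is the ground state of an $XX$ chain whose coupling has a Schwartz derivative and a positive lower bound.*

The proof is in Appendices A and B. The integral in Eq. (6) describes the state with all negative Kruskal momenta filled. This is the outgoing part of the Unruh state, and it carries no record of the collapse history.

For exterior modes, write $f=w^{-1/2}F(r)$ and $F(r)=(2\pi)^{-1/2}\int\hat F(\omega)e^{i\omega r}d\omega$. The frequency $\omega$ corresponds to the lattice energy $\varepsilon\omega$. Appendix B shows that the limit in Eq. (6) equals

$$
\int\overline{\hat F_2}\,\hat F_1\;n(\omega)\,d\omega,\qquad n(\omega)=\frac1{e^{\varepsilon\omega/T_H}+1},\qquad T_H=\frac{\varepsilon\kappa}{2\pi}.\tag{7}
$$

If $f_2=|w|^{-1/2}F_2(r)$ lies inside the horizon, $n$ is replaced by $i\sqrt{n(1-n)}$. This is the correlation between a Hawking quantum and its partner.

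The continuum description fails at $s\sim\kappa^{-1}\ln(1/\varepsilon)$, when the backward-evolved packet has shrunk to one lattice spacing. Equation (6) holds at all later times as well. Dispersion carries the two momentum components of the packet into the two interior channels, and neither component returns.

Reference [1] uses $u=\operatorname{sech}(j/\sigma)/\sqrt{2\sigma}$ and $v=1/\sqrt{2\sigma_c}$, where we count $\sigma$ in lattice sites. Set $\varepsilon=1/\sigma$, keep $\sigma/\sigma_c<1$ fixed, and measure energies in units of $v$. Our assumptions then hold with the origin at the left horizon and $x_R$ at the right one. Since $\kappa=2v\sqrt{1-\sigma/\sigma_c}$, we obtain

$$
T_H=\sqrt{\frac{\sigma_c-\sigma}{2\pi^2\sigma^2\sigma_c^2}} .
$$

This proves the temperature of Ref. [1] on the lattice. It also shows that the second horizon does not spoil the spectrum between the two horizons at late times.

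*<u>Analogue HR for Gaussian states and counting statistics:</u>* We write $\simeq$ for equality as $\varepsilon\to0$ and $s\to\infty$, in either order or simultaneously. The map $f\mapsto f^\varepsilon$ is a contraction and $\|P\|\le1$. By density, Eq. (7) therefore holds in this sense for all square-integrable exterior envelopes.

When $r$ ranges over the whole line, as it does for the sech profile, a Gaussian packet of central frequency $\omega_0$ and bandwidth $\Delta$ has occupation

$$
n^G\simeq\int\frac{d\omega}{\sqrt{2\pi}\,\Delta}\,e^{-(\omega-\omega_0)^2/2\Delta^2}\,n(\omega).\tag{8}
$$

Its deviation from $n(\omega_0)$ is entirely due to its bandwidth. Contrary to the interpretation in Ref. [1], localized packets retain no nonthermal correlations in this limit.

To count quanta, take an exterior window of length $D$ in $r$. Consider its modes $F_m=D^{-1/2}e^{i\omega_mr}$, with $\omega_m=2\pi m/D\in(0,\Lambda]$. Their lattice versions become orthonormal as $\varepsilon\to0$. For a Gaussian fermion state, their total occupation $\mathcal N$ satisfies

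$$
\langle z^{\mathcal N}\rangle\simeq\det[1+(z-1)M],\qquad M_{mm'}=\langle\hat F_m,n\hat F_{m'}\rangle .
$$

Since $n$ is uniformly continuous, $\|(n-n(\omega_m))\hat F_m\|\to0$ uniformly in $m$ as $D\to\infty$. By Bessel's inequality, $M-\operatorname{diag}n(\omega_m)$ has Hilbert–Schmidt norm $o(\sqrt D)$. Its dimension is $O(D)$, so its trace norm is $o(D)$. Hence, for $z>0$,

$$
\frac1D\ln\det[1+(z-1)M]\longrightarrow\int_0^\Lambda\frac{d\omega}{2\pi}\ln[1+(z-1)n(\omega)] .
$$

The same estimate applies to the mean $\operatorname{tr}M$ and the variance $\operatorname{tr}M(1-M)$. Letting $\Lambda\to\infty$ gives

$$
\frac{\operatorname{Var}\mathcal N}{\langle\mathcal N\rangle}\longrightarrow\frac{\int_0^\infty n(1-n)\,d\omega}{\int_0^\infty n\,d\omega}=\frac1{2\ln2}\approx0.72 .\tag{9}
$$

The emission is therefore sub-Poissonian. These are the standard statistics of a thermal fermionic channel [16], established here for the spin chain. The Poissonian spacings reported in Ref. [1] were obtained by sampling frequencies from the mean spectrum, a procedure that cannot detect correlations between quanta.

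*<u>Qubit as a quantum probe:</u>* The global coupling operator $g_1\sigma_q^z+g_2\sigma_q^x$ of Ref. [1] commutes with the total Hamiltonian. The populations of its eigenstates are conserved, so that probe cannot relax to a thermal state. We use a local probe instead, in the spirit of Ref. [17].

Let the chain end at an exterior site $N$, with $x_N=x_R$ and $u(x_R)>v(x_R)$. At $t=0$ we attach a qubit in the state $|g\rangle=|\!\uparrow\rangle$ through

$$
H_q=\varepsilon\Omega\,|e\rangle\langle e|+\frac{g\sqrt\varepsilon}{2}\left(\sigma_N^x\sigma_q^x+\sigma_N^y\sigma_q^y\right),\qquad g>0 .\tag{10}
$$

**Theorem 2.** *For every fixed $g>0$ and real $\Omega$, the excited-state population satisfies*

$$
\rho_{ee}\simeq\int\frac{d\omega}{2\pi}\,\frac{\Gamma_q\,n(\omega)}{(\omega-\Omega)^2+\Gamma_q^2/4}
=\frac12-\frac1\pi\operatorname{Im}\psi^{(0)}\!\left(\frac12+\frac{\Gamma_q/2+i\Omega}{\kappa}\right).\tag{11}
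$$

*Here $\psi^{(0)}$ is the digamma function, and $\Gamma_q=4g^2/(u+\sqrt{u^2-v^2})$ is evaluated at $x_R$.*

The proof is in Appendix C. It assumes neither a thermal bath nor a master equation. There are two regimes.

**Weak coupling ($\Gamma_q\to0$).** The qubit obeys $\ln(\rho_{gg}/\rho_{ee})=\varepsilon\Omega/T_H$.

**Strong coupling on the Hawking scale ($\Gamma_q\gtrsim\kappa$).** The qubit remains a thermometer. For $\Omega>0$, the Lorentzian in Eq. (11) is larger at $\omega>0$ than at $-\omega$. The function $n-\frac12$ is odd in $\omega$, and it increases with $\kappa$ for $\omega>0$. Thus $\rho_{ee}$ increases strictly with $\kappa$, and one population determines $T_H$.

*<u>Conclusions and Outlook:</u>* We have shown that HR in the quenched chiral chain is a property of the lattice dynamics at arbitrarily late times. First, the outgoing state is thermal for general smooth horizons and is independent of the collapse history. Second, its fluctuations obey Fermi statistics. Third, a qubit coupled to one spin measures its temperature.

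The results have definite limits. They concern long-wavelength outgoing modes, and we do not claim that the exponent $1/4$ is optimal. The interior must be infinite for the radiation to last forever, so there is no conflict with the finite window found in Ref. [12]. We have also omitted the four-fermion terms of the full chirality operator, as Ref. [1] does. These terms can scatter particles between the two interior channels, and their effect on the lifetime of the radiation remains open.

## Appendix A: The Model and its Initial State

For vectors and operators, $O(\cdot)$ refers to the norm. The constants $C,c>0$ are independent of $\varepsilon$, $s$ and the momentum scale $K$, unless indicated. Functions of $k$ act by multiplication on $\hat\psi(k)=(2\pi)^{-1/2}\sum_j\psi_je^{-ikj}$. A vector supported at a fixed distance to the left of $x_R$ is regarded as belonging both to $\ell^2(\mathbb Z)$ and to the actual system.

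Define $(\mathrm{Op}[b\,e^{imk}]\psi)_j=b(x_j+m\varepsilon/2)\psi_{j+m}$, so that Eq. (2) is $\mathrm{Op}[E]$. If $b'=\int\beta(\xi)e^{i\xi x}d\xi$ is Schwartz and $y(k)$ is a trigonometric polynomial, then

$$
b(x)=b(0)+\int\frac{\beta(\xi)}{i\xi}(e^{i\xi x}-1)\,d\xi,\qquad
\mathrm{Op}[e^{i\xi x}y]:\ \hat\psi(k)\mapsto y(k-\tfrac{\varepsilon\xi}2)\,\hat\psi(k-\varepsilon\xi).\tag{A1}
$$

For any periodic Lipschitz function $m(k)$, it follows that

$$
\|[b(x),m(k)]\|\le\varepsilon\,\mathrm{Lip}(m)\,\|\beta\|_1 .\tag{A2}
$$

Let $\Pi_K^\pm$ project onto $\pm\sin k\ge K$, and put $P_+=P$ and $P_-=1-P$. Fix a smooth cutoff $\eta(x)$ that equals $1$ for $x\le0$ and vanishes beyond some point to the left of $x_R$.

**Lemma 1.** *In both settings of Theorem 1, for any fixed $\eta_0\in C_c^\infty(-\infty,x_R)$,*

$$
\|P_\pm\eta_0\Pi_K^\pm\|\le C(\varepsilon/K)^{3/4}\quad(K\ge\varepsilon),\qquad
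\|P_\pm\eta\,\Pi_K^\pm\|\le C_K\,\varepsilon^{1/2}.\tag{A3}
$$

*Proof.* We treat the upper sign. The lower sign follows by reversing $k$ and $h_0$. Let $\vartheta_K(k)=\vartheta(\sin k/K)$, where the smooth step $\vartheta$ vanishes below $1/2$ and equals $1$ above $1$.

*(i) Sudden quench, with $u$ bounded below on the support of the cutoff.* Denote the cutoff by $\eta_*$. Choose $\tilde u\ge c$ with Schwartz derivative and equal to $u$ near $\operatorname{supp}\eta_*$. Set

$$
m(k)=\max(2\sin k,K),\qquad \tilde h=\sqrt{\tilde u}\;m\sqrt{\tilde u}\ge cK,\qquad J=\eta_*\vartheta_K .
$$

Both $m$ and $\vartheta_Km=2\vartheta_K\sin k$ have Lipschitz constants bounded independently of $K$. Repeated use of Eq. (A2) gives

$$
h_0J=\eta_*\tilde u\,\vartheta_Km+O(\varepsilon)=Jm\tilde u+O(\varepsilon)=J\tilde h+O(\varepsilon).
$$

Since $h_0\le0$ on the range of $P$, differentiating $e^{\tau h_0}PJe^{-\tau\tilde h}$ yields

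$$
PJ=-\int_0^\infty e^{\tau h_0}P\,(h_0J-J\tilde h)\,e^{-\tau\tilde h}\,d\tau=O(\varepsilon/K).\tag{A4}
$$

As $\vartheta_K\Pi_K^+=\Pi_K^+$, this proves the first bound. It also proves the second when $u(-\infty)>0$.

*(ii) Sudden quench, with exponentially decaying $u$.* Fix $K$. Write $\eta$ as a compactly supported function plus $\sum_{n\le-R}\eta_n$, where the $\eta_n$ are translates of one bump and are supported in $[n-1,n+1]$. Take $R$ large enough that $(\ln u)'\ge c$ on their supports.

Dividing $h_0$ by $u(n)$ leaves $P$ unchanged, and $u/u(n)$ has uniformly bounded derivatives near $n$. Step (i) therefore gives $\|Y_n\|\le C\varepsilon$ uniformly in $n$, where $Y_n=P\eta_n\vartheta_K$.

We also need the decay of $P_{lj}$ for $l<j-1$ in this region. Write $u_p=u(\varepsilon p)$. Define $\phi$ on the sites $j-1,j-3,\dots$, ending at $l$ or $l+1$, by

$$
\phi_{j-1}=-i/u_{j-1/2},\qquad \phi_{p-1}=\frac{u_{p+1/2}}{u_{p-1/2}}\,\phi_{p+1}.
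$$

Then $h_0\phi=\delta_j+\varrho$, where $\varrho$ is supported on the site just beyond the last one. Since

$$
\ln\frac{u_{p+1/2}}{u_{p-1/2}}=\frac12\ln\frac{u_{p+1}}{u_{p-1}}+O(\varepsilon^2),
$$

we have $|\phi_p|\le C(u_ju_p)^{-1/2}e^{C\varepsilon^2(j-p)}$. Using $[P,h_0]=0$, we find

$$
|P_{lj}|\le\|h_0\delta_l\|\,\|\phi\|+\|\varrho\|\le C(j-l)^{1/2}e^{-c\varepsilon(j-l)} .
$$

Taking Hilbert–Schmidt norms gives $\|\eta_nP\eta_{n'}\|\le C\varepsilon^{-2}e^{-c|n-n'|}$. Also, the Fourier coefficients of $\vartheta_K^2$ decay faster than any power. Consequently,

$$
\|Y_n^\dagger Y_{n'}\|\le C\min\left(\varepsilon^2,\varepsilon^{-2}e^{-c|n-n'|}\right),\qquad
\|Y_nY_{n'}^\dagger\|\le\frac{C\varepsilon^2}{(1+|n-n'|)^4}.
$$

The Cotlar–Stein lemma [18] bounds $\|\sum Y_n\|$ by the larger of $\sup_n\sum_{n'}\|Y_n^\dagger Y_{n'}\|^{1/2}$ and $\sup_n\sum_{n'}\|Y_nY_{n'}^\dagger\|^{1/2}$. The result is $C\varepsilon\ln(1/\varepsilon)\le C\varepsilon^{1/2}$.

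*(iii) General collapse.* Now $P=\mathcal VP_0\mathcal V^\dagger$, where $\mathcal V$ is the propagator during the collapse and $P_0$ is the initial ground-state projection. Put

$$
m(k)=\max(\varepsilon,\sin k),\qquad \mu=(\varepsilon/m)^{3/4}.
$$

With $\delta=\varepsilon\xi$, we have $|\mu(k)/\mu(k-\delta)-1|\le|\delta|/m(k)$. The left side vanishes unless $\sin k>-|\delta|$. In that case, for $y=\sin k$ or $y=\sin2k$,

$$
|y(k-\delta/2)|\le Cm(k)(1+|\xi|).
$$

Equation (A1) then gives $\|\mu h(s)\mu^{-1}-h(s)\|\le C\varepsilon$. By Gronwall's inequality, $\|\mu\mathcal V^\dagger\mu^{-1}\|\le e^{Cs_0}$.

Step (i) with $\eta_*=1$ gives $\|P_0\Pi_K^+\|\le C\varepsilon/K$. Split a vector $\psi$ into the part with $\sin k<2\varepsilon$ and the parts with $2^n\varepsilon\le\sin k<2^{n+1}\varepsilon$ for $n\ge1$. Their contributions to $\|P_0\psi\|$ are at most $C\|\mu\psi\|$ and $C2^{-n/4}\|\mu\psi\|$, respectively. Thus $\|P_0\mu^{-1}\|\le C$, and

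$$
\|P\Pi_K^+\|\le C\|\mu\Pi_K^+\|\le C(\varepsilon/K)^{3/4}.
$$

Either spatial cutoff can now be inserted, because its commutator with $\vartheta_K$ is $O(\varepsilon/K)$. ∎

## Appendix B: Analogue Hawking Radiation

We repeatedly use Duhamel's estimate,

$$
\|\psi(s)-e^{ish/\varepsilon}\psi(0)\|\le\int_0^s\|(\partial_{s'}-ih/\varepsilon)\psi(s')\|\,ds' .
$$

We call the integrand the residual.

### 1. Modes near the horizon

For $|k|\le k_1$, with $k_1$ small, let $X(k)$ be the solution of $u(X)=v(X)\cos k$ near $X=0$. It is even and satisfies $X=O(k^2)$. For $k\ne0$, we have $X<0$ and $X'\ne0$. Define

$$
\Phi(k)=\int_0^kX,\qquad V(k)=\partial_xE(X(k),k)=\kappa k+O(k^3).
$$

We take $k_1$ small enough that $V$ vanishes only at $0$. Extend $\Phi$ to a smooth odd periodic function, and set $X=\Phi'$ everywhere. For $a$ supported in $(-k_1,k_1)$, let $\Psi[a]$ be the lattice vector with Fourier transform $e^{-i\Phi/\varepsilon}a$.

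We claim that

$$
h\Psi[a]=i\varepsilon\,\Psi\!\left[Va'+\tfrac12V'a\right]+O\!\left(\varepsilon^2\left(\|ka''\|+\varepsilon\|a''\|+\|a'\|+\|a\|\right)\right).\tag{B1}
$$

By Eq. (A1), with $\delta=\varepsilon\xi$, the operator $\mathrm{Op}[e^{i\xi x}y]$ replaces the amplitude $a$ by

$$
y(k-\delta/2)\,\exp\left(i\xi\int_0^1X(k-\tau\delta)\,d\tau\right)a(k-\delta).
$$

Expand in $\delta$ at fixed $\xi$. The first two terms are

$$
e^{i\xi X}ya-\delta\,e^{i\xi X}\left(ya'+\tfrac12y'a+\tfrac i2\xi X'ya\right).
$$

Both $y=\sin k$ and $y=\sin2k$ vanish at $k=0$. Taylor's integral remainder is therefore bounded in $L^2$ by $C\xi^2(1+\xi^2)$ times the error displayed in Eq. (B1). Now integrate against $\beta(\xi)/i\xi$ as in Eq. (A1). The zeroth-order term is $E(X(k),k)a=0$, and the first-order term is that of Eq. (B1).

The same expansion, with $y=1$ and stopped one order earlier, gives

$$
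\|b\,\Psi[a]\|\le C\varepsilon(\|a'\|+\|a\|)\qquad\text{if }b=0\text{ on }[X(k_1),0].\tag{B2}
$$

### 2. Propagation into the interior

Fix $\eta_0\in C_c^\infty(-\infty,x_R)$ equal to $1$ near $[X(k_1),0]$.

**Lemma 2.** *There are $k_2>0$ and an integer $L$ with the following property. If $A$ is smooth and supported in $\pm[\frac12,2]$, $\varepsilon\le K\le k_2$, and $a(k)=K^{-1/2}A(k/K)$, then*

$$
\sup_{s\ge0}\left\|P_\pm e^{ish/\varepsilon}\eta_0\Psi[a]\right\|\le C\|A\|_{C^L}\left[(\varepsilon/K)^{3/4}+\varepsilon^{1/2}\right].\tag{B3}
$$

*Proof.* Normalize $\|A\|_{C^L}=1$; only finitely many derivatives are used below. We treat the upper sign. Complex conjugation gives the approximate solutions for the lower sign, since the matrix in Eq. (2) is purely imaginary. We construct an approximate solution in three stages and restart the clock at each stage.

*Stage 1: growth of the momentum.* Let $\zeta(k)$ solve $V\zeta'=\kappa\zeta$ with $\zeta'(0)=1$, as in Eq. (4). The equation $\partial_sa=-Va'-\frac12V'a$ has the solution

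$$
a(s,k)=\sqrt{\zeta'(k)}\;e^{-\kappa s/2}\,\alpha\!\left(e^{-\kappa s}\zeta(k)\right),
$$

where $\alpha$ is fixed by the initial data. Put $K_s=Ke^{\kappa s}$ and choose $k_2$ sufficiently small. While $K_s\le k_2$, the support of $a(s)$ lies in $[cK_s,CK_s]\subset(0,k_1/2)$, and $\|\partial_k^ma\|\le CK_s^{-m}$.

By Eq. (B1), the residual of $\Psi[a(s)]$ is $O(\varepsilon/K_s)$. By Eq. (B2), the additional residual $\varepsilon^{-1}[h,\eta_0]\Psi[a(s)]$ caused by the cutoff obeys the same bound. Their time integral is $O(\varepsilon/K)$. Lemma 1 gives $\|P\eta_0\Psi[a(s)]\|\le C(\varepsilon/K_s)^{3/4}$. This proves Eq. (B3) until $K_s=k_2$.

*Stage 2: motion away from the horizon.* The amplitude now has bounded derivatives and is supported in a fixed compact subset of $(0,k_1)$. By Eq. (B2), removing $\eta_0$ costs $O(\varepsilon)$.

The phase $kx-\Phi(k)$ has a nondegenerate critical point at $k=k(x)$. We apply stationary phase [19] for $x$ near $X(\operatorname{supp}a)$ and integration by parts elsewhere. This gives

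$$
\Psi[a]_j=\sqrt\varepsilon\,e^{iS(x_j)/\varepsilon}B(0,x_j)+O\!\left(\frac{\varepsilon^{3/2}}{1+|x_j|}\right),
$$

where $S'=k(x)$ and $B(0,x)=e^{i\pi/4}(a/\sqrt{|X'|})|_{k=k(x)}$. The error has norm $O(\varepsilon)$.

The function $B(0,\cdot)$ is supported in $x\le-x_0$ for a fixed $x_0>0$. On $x\le-x_0/2$, both $\sin k(x)$ and the velocity $W=2v\sin^2k(x)$ have positive lower bounds, and all their derivatives are bounded. Since $E(x,S')=0$, Taylor expansion of Eq. (2) gives

$$
h\left(e^{iS/\varepsilon}B\right)=e^{iS/\varepsilon}\left[-i\varepsilon\left(WB'+\tfrac12W'B\right)+O(\varepsilon^2)\right].
$$

We solve $\partial_sB=WB'+\frac12W'B$. The function $\sqrt WB$ is then translated in the coordinate $\int dx/W$. Thus $B(s,\cdot)$ has uniformly bounded derivatives, and its support has bounded length and moves left with speed at least $c$. The residual of $\psi_j(s)=\sqrt\varepsilon\,e^{iS/\varepsilon}B(s,x_j)$ is $O(\varepsilon)$. Up to $s=\varepsilon^{-1/2}$, the accumulated error is $O(\varepsilon^{1/2})$.

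Choose a fixed $K_*>0$ with $\sin k(x)\ge K_*$ on $x\le-x_0/2$. Expanding $\vartheta_{K_*}$ in its rapidly convergent Fourier series gives

$$
\vartheta_{K_*}\psi=\vartheta_{K_*}(S')\psi+O(\varepsilon)=\psi+O(\varepsilon).
$$

As $\psi=\eta\psi$, the second bound of Lemma 1 yields $\|P\psi(s)\|\le C\varepsilon^{1/2}$.

*Stage 3: all later times.* The packet is now located within a bounded distance of a point $x_*\le-c\varepsilon^{-1/2}$. There, $S$ differs from an affine function of slope $k_0=k(-\infty)$ by less than any power of $\varepsilon$. Let $E_-(k)=E(-\infty,k)$, so that $E_-'(k_0)>0$.

By Poisson summation, the Fourier transform of the packet is $e^{-ikx_*/\varepsilon}\gamma(k)$, up to an error $O(\varepsilon)$. We may take $\gamma$ to be supported in a fixed neighborhood of $k_0$ on which $E_-'\ge c$ and $\sin k\ge c$. It satisfies $\|\partial_k^m\gamma\|_1\le C_m\varepsilon^{1/2-m}$. Define

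$$
\psi_j(s)=\int\frac{dk}{\sqrt{2\pi}}\;e^{i[k(x_j-x_*)+sE_-(k)]/\varepsilon}\,\gamma(k),\qquad d=|x_*|+cs .
$$

For $x_j\ge-d/2$, the $k$-derivative of the bracket is at least $(d+|x_j|)/3$, while its higher derivatives are $O(d)$. Seven integrations by parts give

$$
|\psi_j(s)|\le C\sqrt\varepsilon\,(d+|x_j|)^{-7}.
$$

For $x_j\le-d/2$, the couplings differ from their limits by $O(d^{-6})$. The residual of $\eta\psi(s)$ is therefore $O(\varepsilon^{-1}d^{-6})$, and its integral over all $s\ge0$ is $O(\varepsilon^{3/2})$. The momentum support of $\psi(s)$ does not change, so Lemma 1 again gives $\|P\eta\psi(s)\|\le C\varepsilon^{1/2}$.

Adding the errors of the three stages proves the lemma. ∎

### 3. Proof of Theorem 1

Set

$$
s_1=\min\left(s,\frac{\ln(1/\varepsilon)}{2\kappa}\right),\qquad\lambda=e^{\kappa s_1}\le\varepsilon^{-1/2},\qquad K=\varepsilon\lambda .
$$

It suffices to obtain an error $O(\lambda^{-1/2})$. We may assume that $\lambda$ is large, since the claim is otherwise trivial.

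*Compression toward the horizon.* For either envelope $f$, replacing $f^\varepsilon_j$ by $\sqrt\varepsilon f(x_j)$ costs $O(\varepsilon)$. The function

$$
\varphi(s',x)=\sqrt{e^{\kappa s'}U'(x)}\;G\!\left(e^{\kappa s'}U(x)\right)
$$

equals $f$ at $s'=0$ and solves $\partial_{s'}\varphi=w\varphi'+\frac12w'\varphi$. Its support has length $O(e^{-\kappa s'})$, and $|\partial_x^m\varphi|\le Ce^{(m+1/2)\kappa s'}$.

On smooth functions, Eq. (2) is odd in $\varepsilon$. Hence

$$
\varepsilon^{-1}h\varphi=-i\left(w\varphi'+\tfrac12w'\varphi\right)+O\!\left(\varepsilon^2\max_{m\le3}\|\partial_x^m\varphi\|_\infty\right).
$$

The residual of $\sqrt\varepsilon\,\varphi(s',x_j)$ is thus $O(\varepsilon^2e^{3\kappa s'})$. Its integral up to $s_1$ is $O(\varepsilon^2\lambda^3)=O(\varepsilon^{1/2})$. Replacing $U(x)$ by $x$ at time $s_1$ costs $O(\lambda^{-1})$. We obtain

$$
e^{is_1h/\varepsilon}f^\varepsilon=\psi+O(\lambda^{-1}),\qquad\psi_j=\sqrt K\,G(Kj).\tag{B4}
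$$

For large $\lambda$, we have $\eta_0\psi=\psi$. Poisson summation gives $\hat\psi(k)=K^{-1/2}\hat G(k/K)+O(K)$ in $L^2(-\pi,\pi)$.

*Separation of momentum scales.* Choose a smooth $\rho$ supported in $[\frac12,2]$ with $\sum_{n\in\mathbb Z}\rho(2^{-n}\xi)=1$ for $\xi>0$. Put $K_n=2^nK$ and

$$
a_n^\pm(k)=K_n^{-1/2}A_n^\pm(k/K_n),\qquad A_n^\pm(\xi)=2^{n/2}\hat G(2^n\xi)\rho(\pm\xi).
$$

Since $\hat G$ is Schwartz, $\|A_n^\pm\|_{C^L}\le C2^{n/2}/(1+2^n)$. Define

$$
\psi^\pm=\sum_{\varepsilon\le K_n\le k_2}\Psi[a_n^\pm].
$$

The omitted low momenta have norm $O(\lambda^{-1/2})$, and the omitted high momenta have norm $O(K)$. Because $|\Phi|\le C|k|^3$, inserting the phase $e^{-i\Phi/\varepsilon}$ costs $O(K^3/\varepsilon)=O(\varepsilon^{1/2})$. Up to $O(\lambda^{-1/2})$, the vectors $\psi^\pm$ are therefore the positive- and negative-momentum parts of $\psi$.

Let $\mathcal U=e^{i(s-s_1)h/\varepsilon}$. Lemma 2 gives, uniformly in $s$,

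$$
\|P_\pm\,\mathcal U\eta_0\psi^\pm\|\le C\sum_{2^n\ge1/\lambda}\frac{2^{n/2}}{1+2^n}\left[(2^n\lambda)^{-3/4}+\varepsilon^{1/2}\right]\le C\lambda^{-1/2}.
$$

Hence $P\,\mathcal U\psi=\mathcal U\eta_0\psi^-+O(\lambda^{-1/2})$. Inserting this and Eq. (B4) into Eq. (5), and using $\eta_0\psi_2=\psi_2$, we find

$$
\mathcal C_s(f_1,f_2)=\langle\psi_2,\psi_1^-\rangle+O(\lambda^{-1/2})=\int_{-\infty}^0\overline{\hat G_2}\,\hat G_1\,d\xi+O(\lambda^{-1/2}).\qquad∎
$$

### 4. The thermal spectrum

For an envelope on one side of the horizon, $G(U)=(\kappa|U|)^{-1/2}F(\kappa^{-1}\ln|U|)$. With $\nu=\omega/\kappa$ and $\xi>0$, the standard Mellin integral is

$$
\int_0^\infty U^{-1/2+i\nu}e^{\pm i\xi U}dU=\Gamma(\tfrac12+i\nu)\,e^{\pm i\pi/4\mp\pi\nu/2}\,\xi^{-1/2-i\nu}.
$$

It is understood as a limit from complex $\xi$, which is justified because $\hat F$ is Schwartz. Therefore

$$
\hat G(-\xi)=\frac1{2\pi\sqrt\kappa}\int d\omega\,\hat F(\omega)\,\Gamma(\tfrac12+i\nu)\,e^{\pm i\pi/4\mp\pi\nu/2}\,\xi^{-1/2-i\nu},
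$$

with the upper signs outside the horizon and the lower signs inside. Apply Plancherel's theorem in $\ln\xi$ and use $|\Gamma(\frac12+i\nu)|^2=\pi/\cosh\pi\nu$. Two exterior modes have the weight $e^{-\pi\nu}/(2\cosh\pi\nu)=n(\omega)$, which proves Eq. (7). An exterior $f_1$ and an interior $f_2$ have the weight $i/(2\cosh\pi\nu)=i\sqrt{n(1-n)}$.

## Appendix C: Qubit Dynamics

The qubit is last in the Jordan–Wigner ordering, so it is one additional fermionic site $q$. After a choice of phase, $h_{qq}=\varepsilon\Omega$ and $h_{qN}=h_{Nq}=g\sqrt\varepsilon$. Theorem 1 applies to this system, and

$$
\rho_{ee}=\langle e^{ish/\varepsilon}\delta_q,\,Pe^{ish/\varepsilon}\delta_q\rangle .
$$

Denote values at $x_R$ by a subscript $R$, and let $z>1$ solve $z+z^{-1}=2u_R/v_R$. Then $z^j$ is a zero-energy solution of Eq. (2) with the couplings frozen at $x_R$. The identity $(z-1)^2=zw_R/v_R$ gives

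$$
\Gamma_q=\frac{4g^2}{v_Rz},\qquad (z-1)\sqrt{\Gamma_q/w_R}=\frac{2g}{v_R}.\tag{C1}
$$

Fix $0<\delta<1$. Let $A(s)$ be $e^{(i\Omega-\Gamma_q/2)s}$ times a smooth step that vanishes for $s\le-\delta$ and equals $1$ for $s\ge0$. Define

$$
\begin{gathered}
\varphi(s,x)=i\sqrt{\Gamma_q/w(x)}\;A\big(s+r(x)-r_R\big)\quad(x>0),\qquad\varphi=0\quad(x\le0),\\
\psi_q=A(s),\qquad\psi_j=\sqrt\varepsilon\left[\varphi(s,x_j)-\varphi_R(s)\,z^{j-N-1}\right]\quad(j\le N).
\end{gathered}
$$

We check the residual on a fixed interval $0\le s\le s_*$.

**Bulk.** The function $\varphi$ solves the transport equation of Appendix B.3 and has residual $O(\varepsilon^2)$. The evanescent term has residual $O(\sqrt\varepsilon)$, because the couplings differ from their frozen values by $O(\varepsilon(1+|j-N|))$.

**End of the chain.** Extending the formula for $\psi_j$ to the missing sites would give

$$
\psi_{N+1}=O(\varepsilon^{3/2}),\qquad\psi_{N+2}=\sqrt\varepsilon\,\varphi_R(1-z)+O(\varepsilon^{3/2}).
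$$

Thus $(h\psi)_{N-1}=O(\varepsilon^{3/2})$, and

$$
(h\psi)_N=\sqrt\varepsilon\left[gA+\tfrac i2v_R(z-1)\varphi_R\right]+O(\varepsilon^{3/2}).
$$

The bracket vanishes by Eq. (C1), so these two sites contribute $O(\sqrt\varepsilon)$ to the residual.

**Qubit.** Again by Eq. (C1),

$$
\frac i\varepsilon(h\psi)_q=i\Omega A+ig\varphi_R(1-z^{-1})=\left(i\Omega-\tfrac12\Gamma_q\right)A=\partial_s\psi_q .
$$

At $s=0$, the trial state differs from $\delta_q$ by $O(\sqrt\delta+\sqrt\varepsilon)$. With $f=\varphi(s_*,\cdot)$ restricted to $x<x_R$, Duhamel's estimate gives

$$
\left\|e^{is_*h/\varepsilon}\delta_q-f^\varepsilon\right\|\le C\sqrt\delta+e^{-\Gamma_qs_*/2}+C_{\delta,s_*}\sqrt\varepsilon .
$$

By unitarity, this error remains the same at all later times. We now apply the $L^2$ form of Eq. (7) to $f$.

Up to a translation in $r$ and an $L^2$ error $O(\sqrt\delta+e^{-\Gamma_qs_*/2})$, the tortoise envelope of $f$ is

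$$
F(r)=i\sqrt{\Gamma_q}\,e^{(i\Omega-\Gamma_q/2)r}\,\Theta(r),\qquad
|\hat F(\omega)|^2=\frac{\Gamma_q/2\pi}{(\omega-\Omega)^2+\Gamma_q^2/4}.
$$

Letting $\delta\to0$ and $s_*\to\infty$ proves the first equality in Eq. (11).

Finally, $n(\omega)=\frac12-\frac1\pi\operatorname{Im}\psi^{(0)}(\frac12+i\omega/\kappa)$, and $\operatorname{Im}\psi^{(0)}(\frac12+\zeta)$ is bounded and harmonic for $\operatorname{Re}\zeta\ge0$. The Poisson integral formula for the half-plane gives the second equality. ∎
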